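\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
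\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ka}{K\"ahler}

\title[Locally conformally K\"ahler modifications of Kato manifolds]{On locally conformally K\"ahler modifications\\ of Kato manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Kato manifolds are bimeromorphic to a locally conformally \Ka\ (lcK) manifold, with no hypothesis on the Kato data. This happens exactly when the associated germ admits an ideal satisfying two algebraic conditions, and in that case a sequence of blow-ups with smooth centers makes the manifold lcK. The condition holds for all algebraic modifications of the ball and for all germs with non-nilpotent differential. On the other hand, in every dimension $n\geq3$ we construct a Kato manifold which is not bimeromorphic to any lcK manifold. In every dimension $n\geq5$ we construct one which has an lcK modification, but is not bimeromorphic to any lcK Kato manifold.
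\end{abstract}

\maketitle

\section*{Introduction}

Let $\BB\subset\CC^n$, $n\geq2$, be the unit ball. A \emph{Kato data} consists of a smooth proper modification $\pi:\hat\BB\to\BB$ at the origin and a holomorphic embedding $\sigma:\overline\BB\to\hat\BB$ such that $F=\pi\circ\sigma$ fixes $0$. Identifying the two boundaries of $\hat\BB-\sigma(\BB)$ by $\sigma\circ\pi$ produces a compact complex manifold $M$ with fundamental group $\ZZ$, the \emph{Kato manifold} with germ $F$. Up to modifications at finitely many points, these are all the compact manifolds containing a global spherical shell \cite{k,dl}.

A Kato manifold is never \Ka, but it is often locally conformally \Ka\ (lcK). Brunella \cite{bru} proved that this is always so for $n=2$. Istrati, Otiman and Pontecorvo \cite{iop} proved it in all dimensions when $\pi$ is a composition of blow-ups with smooth centers, and used Hironaka's modifications to show that some hypothesis on $\pi$ is needed. With Ruggiero, they later showed that $M$ is lcK if and only if $\hat\BB$ is \Ka\ \cite[Theorem 10.3]{iopr}.

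Every modification of the ball is dominated by a composition of blow-ups with smooth centers. By analogy with Moishezon's theorem, one may therefore hope to remove the hypothesis from the theorem of \cite{iop} at the price of blowing up $M$. Every Kato manifold would then belong to the \emph{locally conformally class C} of Ornea, Verbitsky and Vuletescu \cite[Definition 1.6]{ovv}. The difficulty is that the centers which have to be blown up may pass through $\sigma(0)$. They then cross the spherical shell and interfere with their own translates on the universal cover.

We settle this question by a necessary and sufficient condition. For an ideal $\fa=(f_1,\ldots,f_q)$ of $\Oo_{\CC^n,0}$, put $|\fa|=(\sum|f_i|^2)^{1/2}$, and let $F^\sharp\fa$ be the ideal generated by the $f_i\circ F$ divided by their greatest common divisor.

\begin{thm*}[see Theorem~\ref{main}]
For any Kato manifold $M$ with germ $F$, the following are equivalent:
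\begin{enumerate}
\item $M$ is bimeromorphic to a compact lcK manifold;
\item $M$ becomes lcK after finitely many blow-ups with smooth centers;
\item there is an ideal $\fa\subset\Oo_{\CC^n,0}$, with zero set of codimension at least $2$, such that near $0$ the map $\Bl_{F^\sharp\fa}\to\Bl_\fa$ induced by $F$ has discrete fibers and
\[
\|z\|^A|\fa|\lesssim|F^\sharp\fa|^c\lesssim\|z\|^\eps|\fa|
\]
for some rational number $c>1$ and some $A,\eps>0$.
\end{enumerate}
\end{thm*}

The numbers $c$ occurring in (3) are exactly the rational homothety factors of the lcK metrics on manifolds bimeromorphic to $M$. For large families of Kato manifolds we obtain more.

\begin{thm*}[see Theorem~\ref{large} and Corollary~\ref{cases}]
Suppose that for some $m\geq0$ the germ $\sigma\circ F^m$ lifts holomorphically to a \Ka\ modification of $\hat\BB$ over $0$. Then some composition of blow-ups of $M$ with smooth centers carries lcK metrics with every sufficiently large homothety factor. This applies whenever $\pi$ is algebraic, and whenever $d_0F$ is not nilpotent.
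\end{thm*}

When $\hat\BB$ is \Ka, the proof performs no blow-up and gives back the existence theorems of \cite{bru,iop,iopr}. The statement with no hypothesis at all, however, is false as soon as $n>2$.

\begin{thm*}[see Theorem~\ref{nomodel}]
For every $n\geq3$ there is a Kato manifold with germ
\[
F(z)=(1+z_n)\bigl(z_2-z_1\sqrt{1+z_1}\bigr)\,(z_1,\ldots,z_{n-1},1).
\]
It is not bimeromorphic to any compact lcK manifold.
\end{thm*}

There is also an intermediate behaviour. Brunella's construction always produces arbitrarily large homothety factors, whereas our criterion can hold for only a bounded set of values of $c$. We do not know whether this can happen in dimensions $3$ and $4$.

\begin{thm*}[see Theorem~\ref{window}]
For every $n\geq5$ there is a Kato manifold $M$ which has an lcK modification, and such that the Lee classes of all the lcK manifolds bimeromorphic to $M$ form a bounded set. In particular, $M$ is not bimeromorphic to any lcK Kato manifold.
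\end{thm*}

Section~\ref{secKato} describes the universal cover and reduces the problem to modifications of $M$. Sections~\ref{secSuff} and~\ref{secNec} prove the two directions of the criterion. Section~\ref{secLarge} treats large homothety factors, and Section~\ref{secEx} contains the examples.

\subsection*{Notation}
We write $\BB_r$ for the ball of radius $r$, $\BB^*=\BB-\{0\}$, $\Oo=\Oo_{\CC^n,0}$, $\fm$ for the maximal ideal of $\Oo$, and
\[
\ell(z)=1-\log\|z\|.
\]
The relation $f\lesssim g$ means $f\leq Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. The constant $C$ may change from line to line. We normalize $dd^c$ so that $dd^c\log|f|=[f=0]$. For an $\RR$-divisor $\Delta=\sum a_i\Delta_i$ we put $\log|\Delta|=\sum a_i\log|s_i|$, where $s_i$ is the canonical section of $\Oo(\Delta_i)$, measured in some smooth metric. Thus $\theta_\Delta=[\Delta]-dd^c\log|\Delta|$ is a smooth closed form. If $\Delta$ is compact, the metrics are chosen so that $\log|\Delta|$ and $\theta_\Delta$ have compact support.

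\section{Kato manifolds and their modifications}\label{secKato}

Fix a Kato data $(\pi,\sigma)$ with manifold $M$ and germ $F$. Put $E=\pi^{-1}(0)$, $p=\sigma(0)$ and $\hat\BB^*=\hat\BB-\{p\}$. By the Schwarz lemma there is $\kappa<1$ with $\|F(z)\|\leq\kappa\|z\|$. Replacing $\BB$ by a smaller concentric ball does not change $M$ \cite[Section 1]{iop}, and we will do so freely.

The map $F$ is a biholomorphism from $\BB-F^{-1}(0)$ onto the open set $F(\BB)-\{0\}$. For a function $w$ on $\BB^*$ vanishing near $\partial\BB$, we let $F_*w$ be the function equal to $w\circ F^{-1}$ on this open set and to $0$ on the rest of $\BB^*$. Since $\ell\leq\ell\circ F$, for $A,C\geq0$ we have
\begin{equation}\label{contract}
|w|\leq A\ell+C\quad\Longrightarrow\quad|F_*w|\leq A\ell+C.
\end{equation}

\subsection*{The universal cover}
The universal cover $\tilde M$ is the union of the translates $\gamma^kW$, $k\in\ZZ$, of $W=\hat\BB-\sigma(\BB)$, where the deck transformation $\gamma$ is induced by $\sigma\circ\pi$. On the open set $\Omega=\bigcup_{k\geq0}\gamma^kW$, the formula $\rho(\gamma^kx)=(\sigma\pi)^k(x)$, $x\in W$, defines a holomorphic map $\rho:\Omega\to\hat\BB$. As $\bigcap F^k(\BB)=\{0\}$, this map is biholomorphic over $\hat\BB^*$ (compare \cite[Proposition 2.4]{iopr}). We use it to regard
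\[
\BB^*\cong\hat\BB-E\ \subset\ \hat\BB^*\ \subset\ \tilde M
\]
as open subsets of $\tilde M$. The translates of $\hat\BB^*$ cover $\tilde M$, and $\gamma=\sigma\pi$ on $\hat\BB-E$. If $x$ and $\gamma^kx$, with $k\geq0$, both lie in $\hat\BB^*$, then $\gamma^kx=(\sigma\pi)^k(x)$. Consequently, an analytic set or a modification of $\hat\BB^*$ which is compatible with $\sigma\pi$ descends to $M$.

The set $\Ee=(\pi\rho)^{-1}(0)\subset\Omega$ is closed and analytic in $\tilde M$, and $\pi\rho$ is injective on $\Omega-\Ee=\BB^*$. The maximum principle gives:
\begin{equation}\label{maxpr}
\begin{gathered}
\text{a compact connected analytic subset of $\gamma^k\Omega$ of positive dimension}\\
\text{is contained in $\gamma^k\Ee$.}
\end{gathered}
\end{equation}
Note also that $\gamma\Ee\subset\Ee$, that $\gamma\Ee\cap\hat\BB^*=\emptyset$, and that $\bigcap_k\gamma^k\Ee=\emptyset$.

Let $N$ be a compact manifold with a bimeromorphic map to $M$. This map identifies the fundamental groups, so $\gamma$ also acts on $\tilde N$. A form or current $T$ on $\tilde N$ is \emph{$c$-automorphic} if $\gamma^*T=c^{-1}T$. An lcK structure on $N$ is the same as a $c$-automorphic \Ka\ form on $\tilde N$, for some $c>0$. We call $c$ its \emph{factor}. Up to sign, the Lee class is $\log c\in\RR\cong H^1(N,\RR)$. We denote by $\Lambda(M)$ the set of factors of all the lcK structures on all such $N$.

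For a compactly supported form or divisor $\alpha$ on $\tilde N$, the locally finite sum
\[
S_c\alpha=\sum_{k\in\ZZ}c^{-k}\gamma^k_*\alpha
\]
is $c$-automorphic.

\subsection*{Blow-ups}
Besides resolution of singularities, we use Hironaka's Chow lemma in the following form. See \cite[Corollary 2]{hir}, and \cite[\S1.2.4]{akmw} for the control of the centers.

\begin{thm}[Hironaka]\label{chow}
Let $g$ be a meromorphic map from a normal complex space $V$, holomorphic outside a nowhere dense compact analytic set $S$. Then $g$ becomes holomorphic on the blow-up of a coherent ideal whose zero set lies in $S$. If $V$ is smooth, $g$ becomes holomorphic after finitely many blow-ups with smooth centers lying over $S$.
\end{thm}

We call a closed analytic set $\Sigma\subset N$ \emph{bounded} if every irreducible component of its preimage $\tilde\Sigma\subset\tilde N$ is compact. A non-compact component has infinitely many translates meeting a fixed compact set, and two of them coincide by local finiteness. Hence $\Sigma$ is bounded if and only if no component of $\tilde\Sigma$ is invariant under a non-zero power of $\gamma$.

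The next lemma is a variant of the blow-up theorem of \cite{ovv}. Its proof is the usual one from \Ka\ geometry, as in \cite[Theorem 3.4]{dp}.

\begin{lem}\label{blow}
Let $\mu:N'\to N$ be a composition of blow-ups with smooth centers lying over a bounded set. Let $\omega_0$ be a smooth closed $c$-automorphic $(1,1)$-form on $\tilde N'$ with $\omega_0\geq\mu^*\beta$, where $\beta$ is a $c$-automorphic Hermitian form on $\tilde N$. Then $N'$ has an lcK structure of factor $c$.
\end{lem}

\begin{proof}
We may take the centers connected. The exceptional divisor of the $i$-th blow-up $\mu_i$ lifts to the disjoint union of the translates of a compact divisor $E_i$. Choose $\theta_{E_i}$ supported close to $E_i$ and negative along the fibers of $\mu_i|_{E_i}$. Put $\beta_0=\beta$ and $\beta_i=\mu_i^*\beta_{i-1}-\delta_iS_c\theta_{E_i}$. For successively chosen small $\delta_i>0$, the form $\beta_i$ is positive on a compact fundamental domain, hence everywhere. Pulling back to $\tilde N'$, the closed form $\omega_0-\sum\delta_iS_c\theta_{E_i}$ dominates the last $\beta_i$, so it is \Ka.
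\end{proof}

\begin{prop}\label{reduce}
If $c\in\Lambda(M)$, there is a smooth modification $N'\to M$ carrying an lcK structure of factor $c$.
\end{prop}

\begin{proof}
Let $N$ be lcK with factor $c$, and let $\Sigma$ be the indeterminacy set of $N\dashrightarrow M$. By Theorem~\ref{chow} and Lemma~\ref{blow}, it is enough to show that $\Sigma$ is bounded.

Let $\Gamma\subset\tilde N\times\tilde M$ be the graph of the lifted map, with projections $p_1,p_2$. The map $p_1$ is proper, and for $y\in\tilde\Sigma$ the set $C_y=p_2(p_1^{-1}(y))$ is compact, connected and of positive dimension. Let $S$ be a component of $\tilde\Sigma$, and let $\Gamma_S\neq\emptyset$ be the union of those components of $p_1^{-1}(S)$ which map onto $S$.

Fix $y_0\in S$ and choose $k$ with $C_{y_0}\subset\gamma^k\Omega$. For $y\in S$ near $y_0$ we have $C_y\subset\gamma^k\Omega$, so $C_y\subset\gamma^k\Ee$ by \eqref{maxpr}. Thus every component of $\Gamma_S$ has a non-empty open subset which $p_2$ maps into $\gamma^k\Ee$, and therefore $p_2(\Gamma_S)\subset\gamma^k\Ee$. If $S$ were invariant under a non-zero power of $\gamma$, so would be $p_2(\Gamma_S)$. This contradicts $\bigcap_j\gamma^j\Ee=\emptyset$.
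\end{proof}

A modification $\mu:N\to M$ induces modifications $\hat N^*\to\hat\BB^*$ and $N^*\to\BB^*$, where $N^*\subset\hat N^*\subset\tilde N$ are open. The map $\sigma$ lifts to the open embedding $\gamma:N^*\to\hat N^*$. In particular $F_*$ acts on smooth functions on $N^*$ which vanish near $\partial\BB$.

\section{Locally conformally K\"ahler metrics from admissible ideals}\label{secSuff}

\begin{defi}\label{adm}
Let $c>1$ be rational. An ideal $\fa\subset\Oo$ with zero set of codimension at least $2$ is \emph{$c$-admissible} for $F$ if, over a neighbourhood of $0$:
\begin{enumerate}
\item[(a)] the map $\Bl_{F^\sharp\fa}\to\Bl_\fa$ induced by $F$ has discrete fibers;
\item[(b)] $\|z\|^A|\fa|\lesssim|F^\sharp\fa|^c\lesssim\|z\|^\eps|\fa|$ for some $A,\eps>0$.
\end{enumerate}
\end{defi}

If both blow-ups are embedded in $\CC^n\times\CP^{q-1}$ by means of corresponding generators, the map in (a) is $(z,\xi)\mapsto(F(z),\xi)$. The definition does not depend on the choice of local coordinates.

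\begin{thm}\label{main}
For any Kato manifold $M$, the set $\Lambda(M)$ is an open subset of $(1,\infty)$. For a rational number $c>1$, the following are equivalent:
\begin{enumerate}
\item $c\in\Lambda(M)$;
\item some composition of blow-ups of $M$ with smooth centers has an lcK structure of factor $c$;
\item $F$ has a $c$-admissible ideal.
\end{enumerate}
\end{thm}

The implication $(2)\Rightarrow(1)$ is trivial. Here we prove $(3)\Rightarrow(2)$, and the rest is proved in Section~\ref{secNec}. We first improve the ideal.

\begin{lem}\label{dominate}
If $F$ has a $c$-admissible ideal, there is an ideal $\fa$ with zero set of codimension at least $2$ which satisfies {\rm(b)}, and such that $\Bl_\fa\to\BB$ factors through $\pi$ near $0$.
\end{lem}

\begin{proof}
Let $\fa_0$ be $c$-admissible, and let $V$ and $V'$ be the normalized blow-ups of $\fa_0$ and $F^\sharp\fa_0$. The lift $\tilde F:V'\to V$ has discrete fibers, so it is open. It is injective on a dense open set whose complement has nowhere dense image, so it is injective. As $V$ is normal, $\tilde F$ is an open embedding.

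On $\tilde F(V')$, the map $V\dashrightarrow\hat\BB$ is the composition of $\tilde F^{-1}$, the projection $V'\to\BB$ and $\sigma$. Its indeterminacy set therefore lies over $0$ and misses $\tilde F(V')$. Let $\fj$ be an ideal on $V$ given by Theorem~\ref{chow} for this map. Since $\fa_0\Oo_V$ is relatively ample, for all large $k$ there is an ideal $\fa_1\subset\Oo$ with $\fa_1\Oo_V=\fa_0^k\,\fj$. Then
\[
\|z\|^{A'}|\fa_0|^{k+1}\lesssim|\fa_0\fa_1|\lesssim|\fa_0|^{k+1},\qquad|F^\sharp(\fa_0\fa_1)|\approx|F^\sharp\fa_0|^{k+1},
\]
with $A'$ independent of $k$. So $\fa_0\fa_1$ satisfies (b) once $(k+1)\eps>A'$. Its normalized blow-up dominates $\hat\BB$. This normalized blow-up is the blow-up of the integral closure $\fa$ of a suitable power $(\fa_0\fa_1)^m$, and $|\fa|\approx|\fa_0\fa_1|^m$.
\end{proof}

As in \cite{bru}, we glue potentials by a regularized maximum. Since the factor is prescribed, one gluing is not enough, and we iterate it.

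\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Take $\fa=(f_i)$ as in Lemma~\ref{dominate}, and shrink $\BB$ so that all its properties hold on a neighbourhood of $\overline\BB$. Write $\fa\Oo_{\hat\BB}=\Oo(-D)\,\fa'$, where $D$ is supported on $E$ and $\fa'$ has zero set of codimension at least $2$. Then $\sigma^*\fa'=F^\sharp\fa$. We compute $|F^\sharp\fa|$ with the generators $(f_i\circ F)/h$, where $h$ is an equation of $\sigma^*D$. Put
\[
\varphi=\log|\fa|+\|z\|^2,\qquad\psi=\log|F^\sharp\fa|+\|F\|^2,\qquad T=dd^c(\varphi\circ\pi)-[D],
\]
so that $\sigma^*T=dd^c\psi$. The current $T$ is the direct image of the standard \Ka\ form of $\Bl_\fa\subset\BB\times\CP^{q-1}$ under the holomorphic map $\Bl_\fa\to\hat\BB$. Hence $T$ dominates a Hermitian form on $\hat\BB$.

\emph{Step 1: the modification.} By (b), suitable powers of $\fa$ and $F^\sharp\fa$ have the same integral closure on $\BB^*$. The two ideals thus have the same zero set and the same normalized blow-up there. It follows that the zero set of $\fa'$ in $\hat\BB^*$ descends to an analytic set $\Sigma\subset M$, and that its normalized blow-up descends to a modification of $M$. By Theorem~\ref{chow}, this modification is dominated by a composition $\mu:N\to M$ of blow-ups with smooth centers over $\Sigma$.

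Both $\fa$ and $F^\sharp\fa$ are invertible on $N^*$. The function $v=c^{-1}\varphi-\psi$ is locally bounded by (b), so it is smooth on $N^*$. Again by (b), $v\to+\infty$ as $z\to0$.

\emph{Step 2: the gluing.} Let $\vartheta$ be a smooth convex function on $\RR$ equal to $\max(t,0)$ for $|t|\geq1$. Choose $K$ with $v\leq K-1$ for $\kappa\leq\|z\|\leq1$, and define
\[
w_0=0,\qquad w_{j+1}=\vartheta\bigl(v+c^{-1}F_*w_j-K\bigr).
\]
By induction, $w_j$ is smooth and non-negative on $N^*$, it vanishes for $\|z\|\geq\kappa$, and $w_{j+1}=w_j$ for $\|z\|\geq\kappa^{j+1}$. The sequence is thus locally stationary. Let $w$ be its limit.

We claim that $T_j=T+dd^c(w_j\circ\sigma^{-1})$ dominates, outside $\tilde\Sigma$, a Hermitian form defined on all of $\hat\BB^*$. This is true for $j=0$, and $T_{j+1}=T$ outside $\sigma(\overline\BB_\kappa)$. On $\BB^*\cong\hat\BB-E$ we have $T_j=dd^c(\varphi+F_*w_j)$. The convexity of $\vartheta$ then gives
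\[
\sigma^*T_{j+1}=dd^c(\psi+w_{j+1})\geq(1-\vartheta')\,\sigma^*T+\vartheta'\,c^{-1}T_j|_{\BB^*}
\]
outside $\tilde\Sigma$, with $0\leq\vartheta'\leq1$. The claim follows by induction, and it passes to the limit $T_\infty$.

Choose $r>0$ with $v\geq K+1$ on $\BB_r-\{0\}$. Since $F_*w\geq0$, on this set we have
\[
\psi+w=c^{-1}(\varphi+F_*w)-K,\qquad\text{hence}\qquad(\sigma\pi)^*T_\infty=c^{-1}T_\infty.
\]
The restriction of $T_\infty$ to $\pi^{-1}(\BB_r)-\{p\}$ therefore extends to a $c$-automorphic current on $\tilde M$. Its pull-back to $\tilde N$ is the sum of an $\RR$-divisor and a smooth closed $c$-automorphic form $\omega_0$. By the claim and the compactness of $M$, we have $\omega_0\geq\mu^*\beta$ for some $c$-automorphic Hermitian form $\beta$.

\emph{Step 3: boundedness.} The generic Lelong number of this current along a component of $\tilde\Sigma$ is positive, and is divided by $c$ when the component is moved by $\gamma$. So no component is periodic, and $\Sigma$ is bounded. Lemma~\ref{blow} concludes the proof.
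\end{proof}

\section{Admissible ideals from locally conformally K\"ahler metrics}\label{secNec}

An lcK modification of $M$ determines a plurisubharmonic (psh) function on $\BB$ whose singularity at $0$ may involve infinitely many blow-ups. We approximate this function by an ideal, without changing its singularities on $\BB^*$. The use of functions defined on models, and of multiplier ideals, follows ideas of Boucksom, Favre and Jonsson \cite{bfj}.

For a psh function $\varphi$ on an $n$-manifold $X$, let $\Jj(\varphi)$ be the coherent ideal of germs $f$ with $|f|^2e^{-2\varphi}$ locally integrable. We use three standard facts \cite{dem,del}.
\begin{enumerate}
\item[(M1)] For a smooth modification $\nu:Y\to X$, one has $\Jj(\varphi)=\nu_*\bigl(\Jj(\varphi\circ\nu)\otimes\Oo(K_{Y/X})\bigr)$.
\item[(M2)] Locally, $\log|\Jj(\varphi)|\geq\varphi-C$. This is Demailly's consequence of the Ohsawa--Takegoshi theorem.
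\item[(M3)] If $\nu:X\to\BB$ is a projective modification and $H$ is $\nu$-very ample, then the sheaf $\Jj(\varphi)\otimes\Oo(K_X+(n+1)H)$ is $\nu$-generated for every psh function $\varphi$ on $X$. This is Siu's uniform generation, which follows from Nadel vanishing and Castelnuovo--Mumford regularity.
\end{enumerate}

\subsection*{Preparing the metric}
Let $c\in\Lambda(M)$. By Proposition~\ref{reduce} there are a smooth modification $\mu:N\to M$ and a $c$-automorphic \Ka\ form $\omega$ on $\tilde N$. As $b_1(N)=1$, we have $c\neq1$. Put $T=\mu_*\omega$. Then
\[
\mu^*T=\omega+[G],
\]
where $G$ is an effective, $\mu$-exceptional, $c$-automorphic $\RR$-divisor. Since $c\neq1$, no component of $G$ is periodic. Hence $G=S_cG_0$ for a compact divisor $G_0$.

Let $\Sigma\subset M$ be the set over which $\mu$ is not biholomorphic. The support of $G$ is all of $\mu^{-1}(\tilde\Sigma)$. Indeed, the pull-back of a local potential of $T$ is constant on a fiber. If this constant is finite, the fiber misses $G$ and $\omega$ is exact near it, so the fiber is a point.

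We may assume that $\Sigma$ has no isolated point. Near such a point, a potential of $T$ is smooth and strictly psh off the point, and tends to $-\infty$ at the point. We replace it, equivariantly, by its regularized maximum with $\|x\|^2-K$, where $x$ is a local coordinate and $K$ is large, and we undo $\mu$ over the point.

By \eqref{maxpr}, $\mu(G_0)$ now lies in some $\gamma^k\Ee$. Only finitely many of its translates can then meet $\hat\BB^*$, so $\tilde\Sigma\cap\hat\BB^*$ is relatively compact in $\tilde M$.

The current $T|_{\hat\BB^*}$ extends across $p$ as a closed positive current \cite{har}. Write $\pi_*T=dd^c\varphi$ with $\varphi$ psh on $\BB$. There is an $\RR$-divisor $D$ supported on $E$ such that
\begin{equation}\label{eigen}
dd^c(\varphi\circ\pi)=T+[D],\qquad\sigma^*T=c^{-1}dd^c\varphi.
\end{equation}
We fix a cut-off function $\chi$ with compact support in $\BB$, equal to $1$ near $\overline\BB_\kappa$.

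\begin{lem}\label{open}
There is a closed compactly supported $(1,1)$-form $\alpha$ on $\tilde N$ with $\omega=S_c\alpha$. In particular, $\Lambda(M)$ is open.
\end{lem}

\begin{proof}
On $N^*$, the form $\omega'=\omega+S_c\theta_{G_0}$ has the smooth potential $f=\varphi-S_c\log|G_0|$. The form $\eta=dd^c(\chi f)$ extends to $\tilde N$, by $0$ outside $\Omega$ and by $\omega'$ near $\Ee$. It equals $\omega'$ over $\gamma\Omega$. So $\alpha'=\eta-c^{-1}\gamma_*\eta$ has compact support, and the sum $S_c\alpha'$ telescopes to $\omega'$. Take $\alpha=\alpha'-\theta_{G_0}$. For $c'$ near $c$, the form $S_{c'}\alpha$ is positive on a compact fundamental domain, hence \Ka.
\end{proof}

From now on $c$ is rational. If $\Delta$ is a small $\RR$-divisor supported on $G_0$, adding $S_c\theta_\Delta$ to $\omega$ replaces $G_0$ by $G_0-\Delta$. So we may assume that $G$ is a $\QQ$-divisor. Then $-G$ is $\mu$-ample. Let $K_\mu$ be the relative canonical divisor. By the relative compactness above, for every $a\in\ZZ$:
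\begin{equation}\label{va}
aK_\mu-jG\ \text{ is $\mu$-very ample over $\BB^*$ for all large and divisible $j$.}
\end{equation}

\subsection*{Approximating the potential}
A \emph{model} is a smooth modification $\nu:Y\to\BB$ equal to $N^*$ over $\BB^*$. We write $G_Y$ for the closure in $Y$ of $G|_{N^*}$, which is an exceptional $\QQ$-divisor. A divisor on $Y$ is \emph{vertical} if it lies over $0$.

Models exist. By (M1), $\Jj(j\varphi)=\mu_*\Oo(K_\mu-jG)$ on $\BB^*$ for divisible $j$. By \eqref{va}, for a suitable $j$ the blow-up of $\Jj(j\varphi)$ equals $N^*$ over $\BB^*$, and we resolve its singularities by blow-ups over $0$. We call a model \emph{projective} if it is obtained from this one by further blow-ups over $0$. By Theorem~\ref{chow}, finitely many models are always dominated by a projective one. A projective model has a relatively very ample exceptional divisor whose restriction to $N^*$ is a combination of $K_\mu$ and $G$.

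\begin{lem}\label{cgt1}
We have $c>1$. Consequently $\Lambda(M)\subset(1,\infty)$.
\end{lem}

\begin{proof}
On a projective model, $g=\varphi-\log|G_Y|$ is quasi-psh and is smooth on $N^*$, where $\omega=dd^cg-\theta_{G_Y}$. Choose a \Ka\ form $\omega_Y\geq-\theta_{G_Y}$ near $\nu^{-1}(\overline\BB_{1/2})$. By Stokes' theorem, the mass of the positive measure $(\omega_Y+dd^c\max(g,-K))^n$ on $\nu^{-1}(\BB_{1/2})$ is independent of $K$ for large $K$. Hence $\omega^n$ has finite mass over $\BB_{1/2}-\{0\}$. Up to a null set, this region contains $\gamma^kW$ for all large $k$. So $\sum_{k\geq0}c^{-nk}<\infty$. The last assertion follows because $\Lambda(M)$ is open and does not contain $1$.
\end{proof}

A function $g$ on $N^*$ is a \emph{model function} if there are a model $Y$ and a vertical $\RR$-divisor $\Delta$ such that $g-\log|\Delta|$ is locally bounded on $Y$. The function $\ell$ is a model function, and every model function is $O(\ell)$ near $0$.

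\begin{lem}\label{model}
For every $\eps>0$ there are a projective model $Y$ and a $\QQ$-divisor $\Delta$, with $\Delta-G_Y$ vertical, such that near $0$
\[
\log|\Delta|-\eps\ell-C\leq\varphi\leq\log|\Delta|+C.
\]
\end{lem}

\begin{proof}
Given a model $Y$, let $\hat Y\to\hat\BB$ be the modification equal to $\hat N^*$ over $\hat\BB^*$ and to a copy of $Y$ over $\sigma(\BB)$. Composed with $\pi$, it is again a model. This shows that $F_*$ preserves the model functions vanishing near $\partial\BB$.

Fix $Y$ and put $g=\chi\cdot(\varphi-\log|G_Y|)$. Let $\hat G$ be the closure in $\hat Y$ of $G|_{\hat N^*}$. Over $\sigma(\BB)$ it is the copy of $c^{-1}G_Y$. By \eqref{eigen}, the function
\[
\varphi-\log|D|-\log|\hat G|-c^{-1}F_*g
\]
is locally bounded on $\hat Y$. Also $\log|D|+\log|\hat G|-\log|G_Y|$ is a model function. Hence $g_0=g-c^{-1}F_*g$ is a model function.

At any given point of $N^*$, $F_*^kg$ vanishes for large $k$. Therefore
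\[
g=\sum_{k\geq0}c^{-k}F_*^kg_0.
\]
If $|g_0|\leq A\ell$, then \eqref{contract} bounds the $k$-th term by $c^{-k}A\ell$. As $c>1$, a partial sum, which is a model function, approximates $g$ within an arbitrarily small multiple of $\ell$. We may take $\eps$ rational. After perturbing the coefficients, we get a $\QQ$-divisor $\Delta_1$ on a projective model, equal to $G$ on $N^*$, with $\bigl|\varphi-\log|\Delta_1|\bigr|\leq\frac\eps2\ell+C$. We may assume that this model dominates $\Bl_\fm$, and define $\Delta$ by $\log|\Delta|=\log|\Delta_1|+\frac\eps2\ell+O(1)$.
\end{proof}

\begin{prop}\label{approx}
For every $\eps>0$ there are an ideal $\fb\subset\Oo$ and an integer $k>0$ such that $\bigl|\frac1k\log|\fb|-\varphi\bigr|\leq\eps\ell+C$ near $0$.
\end{prop}

\begin{proof}
Take $\nu:Y\to\BB$ and $\Delta$ from Lemma~\ref{model}. For $j$ with $j\Delta$ integral, put $\Jj_j=\Jj(j\varphi\circ\nu)$. The upper bound on $\varphi$ gives $\Jj_j\subset\Oo(-j\Delta)$. With (M2) we obtain
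\[
j\varphi-C\leq\log|\Jj_j|\leq j\log|\Delta|+C.
\]
By (M3) there is an exceptional divisor $R$, independent of $j$ and equal on $N^*$ to a combination of $K_\mu$ and $G$, such that $\Jj_j\otimes\Oo(R)$ is $\nu$-generated. Its direct image is an ideal $\fd_j\subset\Oo$, and $\log|\fd_j|=\log|\Jj_j|-\log|R|+O(1)$.

By \eqref{va}, we can fix $j_0>0$ such that the ideal $\fc=\nu_*\Oo(-R-j_0G_Y)$ generates $\Oo(-R-j_0G)$ on $N^*$. Then $h=\log|\fc|-\log|R|-j_0\log|\Delta|$ is a model function, so $|h|\leq A\ell$ with $A$ independent of $j$. Since
\[
\log|\fc\fd_j|=\log|\Jj_j|+j_0\log|\Delta|+h+O(1),
\]
we find $\bigl|\log|\fc\fd_j|-(j+j_0)\varphi\bigr|\leq\bigl((j+j_0)\eps+A\bigr)\ell+C$. For large $j$, this is the assertion with $2\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
It remains to construct a $c$-admissible ideal. Choose a rational $\delta>0$ so small that $\varphi_1=\varphi-2\delta\chi\ell$ satisfies $dd^c\varphi_1-[G]>0$ on $N^*$. This is possible because $-\chi\ell$ is psh outside a compact shell. Since $c>1$, we can then choose $\eps>0$ with
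\begin{equation}\label{small}
\delta':=2\eps+c^{-1}(\delta+\eps)<\delta.
\end{equation}
Raise the ideal of Proposition~\ref{approx} to a power, multiply it by a power of $\fm$, and pass to the integral closure of a further power. This gives an integer $k$ and an ideal $\fb$, with $\Bl_\fb$ normal, such that on a closed ball $\overline\BB_r$
\[
\Bigl|\tfrac1k\log|\fb|-\varphi+\delta\ell\Bigr|\leq\eps\ell+C.
\]
On $N^*$ the ideal $\fb$ generates the relatively ample sheaf $\Oo(-kG)$. Hence $\Bl_\fb=N^*$ away from $0$.

Put $\varphi_2=\frac1k\log|\fb|+\|z\|^2-K$. For large $K$ we have $\varphi_2<\varphi_1-1$ near $\partial\BB_r$, while $\varphi_2-\varphi_1\to+\infty$ at $0$. Define $\psi$ by letting $c\psi$ be the regularized maximum of $\varphi_1$ and $\varphi_2$ on $\BB_r$, and $c\psi=\varphi_1$ elsewhere. Then $w=\psi-c^{-1}\varphi$ vanishes near $\partial\BB$, and
\begin{equation}\label{est}
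|c\psi-\varphi+\delta\ell|\leq\eps\ell+C,\qquad|w|\leq c^{-1}(\delta+\eps)\ell+C.
\end{equation}

Let $V\to\hat\BB$ be the normal modification equal to $\hat N^*$ over $\hat\BB^*$ and to a copy of $\Bl_\fb$ over $\sigma(\BB_r)$. Let $G'$ be the $\QQ$-Cartier divisor on $V$ equal to $G$ on $\hat N^*$ and to $\frac1{ck}$ times the exceptional divisor on $\Bl_\fb$. By \eqref{eigen} and the construction of $\psi$, subtracting the logarithm of a local equation of $D+G'$ from $\varphi+F_*w$ leaves a smooth strictly psh function on $V$.

Let $D'$ be a $\QQ$-divisor supported on $E$ and close to $D$. Near the fiber over $0$, the same property then holds for $D'+G'$ and
\[
\varphi'=\varphi+F_*w+\log|D'-D|,
\]
and we may assume $\bigl|\log|D'-D|\bigr|\leq\eps\ell+C$. Thus the $\QQ$-line bundle $-(D'+G')$ has a metric of positive curvature. By Grauert's version of the Kodaira embedding theorem \cite{gr}, it is relatively ample over a neighbourhood of $0$.

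For $m$ large and divisible, let $\fa$ be the direct image of $\Oo_V(-m(D'+G'))$. As $D'+G'$ is exceptional over $\BB$, this is an ideal of $\Oo$ with zero set of codimension at least $2$. It satisfies
\[
\Bl_\fa=V,\qquad\log|\fa|=m\varphi'+O(1),\qquad\log|F^\sharp\fa|=m\psi+O(1).
\]
The open embedding $\Bl_\fb\to V$ factors through a surjection onto $\Bl_{F^\sharp\fa}$, which gives (a). By \eqref{contract} and \eqref{est} we have $|c\psi-\varphi'+\delta\ell|\leq\delta'\ell+C$. In view of \eqref{small}, this is (b).
\end{proof}

\section{Metrics with large Lee class}\label{secLarge}

The following sufficient condition does not involve the factor, and is often easy to check.

\begin{thm}\label{large}
Let $\lambda:X\to\hat\BB$ be a modification, biholomorphic over $\hat\BB-E$, with $X$ a \Ka\ manifold. Suppose that for some $m\geq0$ the germ of $\sigma\circ F^m$ at $0$ lifts to a holomorphic map into $X$. Then there is a composition $N\to M$ of blow-ups with smooth centers such that $N$ has lcK structures of every sufficiently large factor. If $X=\hat\BB$, one can take $N=M$.
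\end{thm}

\begin{proof}
Let $p'\in\lambda^{-1}(p)$ be the image of $0$ under the lift, and fix $r\in(\kappa,1)$. Near $p'$, the \Ka\ form of $X$ has a potential with a strict minimum at $p'$. Take its regularized maximum with a constant slightly larger than this minimum. This gives a closed form $\alpha'\geq0$ on $X$ which vanishes near $p'$ and is positive outside $\lambda^{-1}(\sigma(\BB_r))$.

Consider the meromorphic map $g=\lambda^{-1}\circ\rho:\Omega\dashrightarrow X$, which is holomorphic off $\Ee$. We have $\rho\circ\gamma^k=\sigma\circ F^{k-1}\circ\pi\rho$ on $\Omega$. So for large $k$, the map $g$ is holomorphic on $\gamma^k\Omega$ and sends this set into the region where $\alpha'=0$. The indeterminacy set $S$ of $g$ is therefore compact. It is empty if $X=\hat\BB$.

Let $\fj$ be an ideal resolving $g$, with zero set in $S$. The product of all its translates descends to an ideal on $M$ with bounded zero set. Let $\mu:N\to M$ be a composition of blow-ups with smooth centers over that set which makes this ideal invertible. Over $\Omega$, the form $g^*\alpha'$ is smooth on $\tilde N$. Near $\partial\Omega$ it is $dd^c$ of a smooth function, namely a potential of $(\pi\lambda)_*\alpha'$. Cutting off this function in the shell $r<\|z\|<1$, we obtain a closed compactly supported form $\alpha$ on $\tilde N$.

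Put $\Omega_r=(\pi\rho)^{-1}(\BB_r)$, and let $\beta$ be a Hermitian form on $\tilde M$. We have $\alpha\geq0$ over $\overline\Omega_r$. Over the compact set $Q=\overline\Omega_r-\gamma\Omega_r$, whose translates cover $\tilde M$, we have $\alpha\geq\eps\mu^*\beta$ for some $\eps>0$. Outside $\Omega_r$, the form $\alpha$ is the pull-back of a smooth form. Hence over $Q$ the terms of $S_c\alpha$ with $k<0$ are non-negative, and
\[
S_c\alpha\geq(\eps-Cc^{-1})\,\mu^*\beta\qquad\text{for }c\geq1.
\]
Lemma~\ref{blow} applies for all large $c$.
\end{proof}

\begin{cor}\label{cases}
The conclusion of Theorem~\ref{large} holds in each of the following cases.
\begin{enumerate}
\item There are local coordinates at $p$ which are pull-backs of meromorphic germs on $(\CC^n,0)$. This is so whenever $\pi$ is the restriction of a birational morphism of algebraic varieties, and in particular for all the toric Kato manifolds of \cite{iopr}.
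\item The differential $d_0F$ is not nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Write the coordinates as $f_i/g_i$, with $f_i,g_i\in\Oo$ coprime. Near $p$, the function $g_i\circ\pi$ can vanish only on $E$. So for large $k$ it generates the pull-back of $(f_i,g_i)+\fm^k$ at $p$. Let $V$ be the normalized blow-up of the product of these ideals. The map $\hat\BB\dashrightarrow V$ is holomorphic at $p$, and the $f_i/g_i$ are holomorphic at its image. The map is thus injective near $p$, hence biholomorphic there. Resolving the indeterminacies of $V\dashrightarrow\hat\BB$ and the singularities gives $X$. It is obtained from $\BB$ by blow-ups over $0$, so it is \Ka, and $X\to\hat\BB$ is biholomorphic over $p$.

(2) We may assume that $\pi$ is not biholomorphic, so that $E$ is a hypersurface. Then $F=t\cdot\Psi$, with $t\in\fm$ and $\Psi$ a holomorphic map into $\CC^n$. The hypothesis says that $d_0t(\Psi(0))\neq0$. Hence $F^*\fm=(t)$, and $t\circ F$ is $t$ times a unit.

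If $f=t^dg$ with $g\in\fm$, then $f\circ F\in(t^{d+1})$. If $f$ is $t^d$ times a unit, so is $f\circ F$. Therefore, for every $f\in\Oo$, the germ $f\circ F^m$ either lies in $(t^m)$ or is a power of $t$ times a unit.

By Theorem~\ref{chow}, there is a composition $X\to\BB$ of blow-ups with smooth centers over $0$ which dominates $\hat\BB$, and there is an ideal $\fj$ on $\hat\BB$, with zero set in $E$, resolving $\hat\BB\dashrightarrow X$. The ideal $\sigma^*\fj$ contains some $t^m$. By the previous paragraph, $(\sigma\circ F^m)^*\fj$ is generated by a power of $t$. So $\sigma\circ F^m$ lifts to $X$.
\end{proof}

\section{Kato manifolds built from Hironaka's modification}\label{secEx}

Our examples are obtained by blowing up one local branch of an irreducible variety, as in Hironaka's non-projective manifolds. The examples of \cite{iop} rest on the same idea, but there $\sigma(\BB)$ avoids the homologically trivial curves. Here we place $\sigma(0)$ on such a curve.

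\subsection*{A family of germs}
Let $n\geq3$. Let $P(y_1,y_2)$ be an irreducible polynomial whose germ at $0$ factors as $P=ab$, where $a$ has multiplicity $r\geq1$ and $b$ has multiplicity $1$. For positive integer weights $w_1,\ldots,w_{n-1}$ and $w_n=1$, put
\[
\Phi(y,s)=(s^{w_1}y_1,\ldots,s^{w_{n-1}}y_{n-1},s),\qquad y\in\CC^{n-1},\ s\in\CC.
\]
Let $z=\tau(y,u)$ be a coordinate system centered at $(y,u)=(0,1)$ which sends $\{y_1=y_2=0\}$ to $Z=\{z_1=z_2=0\}$. We define a germ $F$ by
\begin{equation}\label{germ}
F(\tau(y,u))=\Phi\bigl(y,\,u\,a(y_1,y_2)\bigr).
\end{equation}
We use $(y,u)$ as a second coordinate system on the source of $F$, and write $s=ua$ there.

\begin{lem}\label{exists}
If $d_0F$ is nilpotent, then $F$ is the germ of a Kato data, after a linear change of coordinates.
\end{lem}

\begin{proof}
The map $\Phi$ is a smooth chart of the weighted blow-up of $\CC^n$ at $0$. On the exceptional divisor, $[1:y_1:y_2]$ is a rational map to $\CP^2$, regular in this chart. Blow up its base scheme in the ambient space. We get a modification $X_1\to\CC^n$ at $0$ which contains the chart, and a morphism $\eta:E_1\to\CP^2$ on the closure $E_1$ of $\{s=0\}$.

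Let $I_P$ be the ideal in $X_1$ of the preimage under $\eta$ of the projective curve $\{P=0\}$. On a neighbourhood $U\subset X_1$ of $\eta^{-1}(0)$, let $I_a$ be the ideal of the preimage of $\{a=0\}$. Outside $\eta^{-1}(0)$, the ideal $I_a$ is locally either trivial or equal to $I_P$. So the blow-up of $I_aI_P$ over $U$ and the blow-up of $I_P$ over $X_1-\eta^{-1}(0)$ glue to a modification $X_2\to X_1$.

The blow-up of $I_a=(s,a)$ has the smooth chart $(y,u)$ with $s=ua$. In this chart $I_P=a\cdot(u,b)$, which is principal near $p=(0,1)$. Thus $(y,u)$ are coordinates on $X_2$ near $p$. Resolving the singularities of $X_2$ gives $\pi$, and we put $\sigma=\tau^{-1}$. In suitable linear coordinates $\|d_0F\|<1$, so $F$ maps a small closed ball into its interior.
\end{proof}

The irreducibility of $P$ bounds the factor from above.

\begin{lem}\label{upper}
If the germ \eqref{germ} has a $c$-admissible ideal $\fa$, then $c\leq r+1$.
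\end{lem}

\begin{proof}
Put $\nu=\ord_Z\fa$ and $\nu'=\ord_ZF^\sharp\fa$. Condition (b) at a general point of $Z$ gives $\nu=c\nu'$.

For $f\in\fa$, write $f\circ\Phi=\sum_is^if_i(y)$. Each $f_i$ is a polynomial in $(y_1,y_2)^\nu$. We omit the zero terms, and write $f_i=P^{e_i}h_i$ with $P\nmid h_i$. Then
\[
f\circ F=\sum_iu^i\,a^{i+e_i}\,b^{e_i}\,h_i(y).
\]
Since $P$ is irreducible, neither $b$ nor $h_i$ vanishes identically on a branch of $\{a=0\}$. The powers of $u$ are distinct, so $f\circ F$ has order $\min_i(i+e_i)$ along every such branch. Off $\{a=0\}$ the map $F$ is locally biholomorphic. Hence $F^\sharp\fa=a^{-k}F^*\fa$, where $k$ is the minimum of $i+e_i$ over all $f$ and $i$.

Each term of $a^{-k}f\circ F$ has order along $Z$ at least
\[
e_i+\ord_Zh_i\ \geq\ \frac{(r+1)e_i+\ord_Zh_i}{r+1}\ \geq\ \frac{\nu}{r+1}.
\]
So $\nu\leq(r+1)\nu'$, and it remains to exclude $\nu'=0$.

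The restriction of $a^{-k}f\circ F$ to $Z$ is $u^k$ times a function of $y_3,\ldots,y_{n-1}$. If $\nu'=0$, the ideal $F^\sharp\fa$ is trivial on a dense open subset of $Z$. On this subset $F=0$, and the ratios of the generators do not depend on $u$. The map $\Bl_{F^\sharp\fa}\to\Bl_\fa$ then contracts curves over every neighbourhood of $0$, contrary to (a).
\end{proof}

\subsection*{Kato manifolds with no lcK model}

\begin{thm}\label{nomodel}
Let $n\geq3$ and $a=z_2-z_1\sqrt{1+z_1}$. There is a Kato manifold $M$ with germ
\[
F(z)=(1+z_n)\,a(z_1,z_2)\,(z_1,\ldots,z_{n-1},1),
\]
and every such manifold satisfies $\Lambda(M)=\emptyset$.
\end{thm}

\begin{proof}
This is \eqref{germ} with $P=y_2^2-y_1^2(1+y_1)$, $r=1$, all weights equal to $1$, and $\tau(y,u)=(y,u-1)$. We have $(d_0F)^2=0$, so $M$ exists by Lemma~\ref{exists}. Suppose that $\Lambda(M)\neq\emptyset$. By Theorem~\ref{main} there is a $c$-admissible ideal $\fa$ for some $c$, and $c\leq2$ by Lemma~\ref{upper}. We show that $c>2$.

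Choose $\xi\in\CC^{n-1}$ such that $\fa$ does not vanish on the plane $\Pi=\{(x\xi,t):x,t\in\CC\}$, and such that $a(x\xi)=x+O(x^2)$. This plane is invariant under $F$, which acts on it by
\[
(x,t)\mapsto\bigl(ux^2+O(x^3),\ ux+O(x^2)\bigr),\qquad u=1+t.
\]
Write $\fa|_\Pi=x^k\fb$ and $(F^\sharp\fa)|_\Pi=x^{k'}\fb'$, where $\fb$ and $\fb'$ are not divisible by $x$. Let $d$ and $d'$ be the orders at $t=0$ of their restrictions to $\{x=0\}$. Condition (b) near a point $(0,t)$ with $t\neq0$ small gives $k=ck'$. Dividing by $|x|^k$ and letting $x\to0$, the upper bound in (b) becomes
\begin{equation}\label{dd}
cd'\geq d+\eps.
\end{equation}

Give $t$ weight $1$ and $x$ weight $2$. Let $g=\sum g_{ij}t^ix^j\in\fb$ have the least possible weighted order $e$, so that $e\leq d$. Then
\[
g\circ F=x^e\sum_{i+2j=e}g_{ij}\,u^{e-j}+O(x^{e+1}).
\]
The sum is a power of $u$ times a non-zero polynomial of degree at most $e/2$. So it vanishes to order at most $e/2$ at $u=1$. It follows that $\fb'=x^{-e}F^*\fb$ and that $d'\leq e/2\leq d/2$. Now \eqref{dd} gives $cd'\geq2d'+\eps$, hence $c>2$. This is a contradiction.
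\end{proof}

The lower bound in this proof is an analogue of the bound of Apostolov and Dloussky \cite{ad} for the Lee classes of hyperbolic Kato surfaces.

\subsection*{Kato manifolds with a bounded set of Lee classes}
With two more variables, one can leave room between the lower and the upper bound.

\begin{thm}\label{window}
For every $n\geq5$ there is an $n$-dimensional Kato manifold $M$ with
\[
256\in\Lambda(M)\subset(1,513].
\]
It has an lcK modification, but is not bimeromorphic to any lcK Kato manifold.
\end{thm}

\begin{proof}
\emph{Step 1: the germ.} Let $r=512$ and
\[
P=y_1^r(y_1+y_2)+y_2^{r^2+1}.
\]
The substitution $y_1=xy_2$ turns $P$ into $y_2^{r+1}\bigl(y_2^{r^2-r}+x^r(x+1)\bigr)$. The last factor is irreducible by Eisenstein's criterion at $x+1$, and $y_2\nmid P$. So $P$ is irreducible.

Put $b_0=y_1+y_2$ and $\fy=(y_1,y_2)$. The branch of $P$ tangent to $\{b_0=0\}$ has an equation $b=b_0+O(y_2^{r^2-r+1})$. Then $P-y_1^rb\in\fy^{r^2+1}$, so $a=P/b$ satisfies $a-y_1^r\in\fy^{r^2}$. In \eqref{germ} we take
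\[
(w_1,\ldots,w_n)=(r,1,8r,64,1,\ldots,1),\qquad\tau(y,u)=(b,\,y_1,\,u-1,\,y_3,\ldots,y_{n-1}).
\]
As $d_0F=0$, Lemma~\ref{exists} gives a Kato manifold $M$. By Theorem~\ref{main} and Lemma~\ref{upper}, $\Lambda(M)\subset(1,513]$.

An lcK Kato manifold has $\hat\BB$ \Ka\ by \cite[Theorem 10.3]{iopr}, so it has arbitrarily large factors by Theorem~\ref{large}. A bimeromorphic map sends $\gamma$ to $\gamma^{\pm1}$. So no such manifold is bimeromorphic to $M$. It remains to find a $c$-admissible ideal for $c=r/2$.

\emph{Step 2: the ideal.} Let $J=(z_1,z_2^r)$. In the coordinates of the source, $J=(b,y_1^r)$ and $\fy=(z_1,z_2)$, so $\fy^r\subset J$. Consider the set of polynomials
\[
\mathcal S=\{b_0^8,\ y_2^{8r},\ y_3^{64},\ y_4^{8r},\ldots,y_{n-1}^{8r}\}.
\]
If $y_j$ is given weight $w_j$, they all have degree at most $64\cdot8r=r^2$. On the source, put $\fn_0=(\mathcal S)$ and $\fn=\fn_0+(u-1)$. The ideal $\fn$ is $\fm$-primary. Since $\fy^{9r}\subset\fn_0$, we have
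\begin{equation}\label{errors}
b-b_0,\quad a-y_1^r,\quad a^{10}\ \in\ \fy^{10r}\ \subset\ J\fn_0\cap J\fy.
\end{equation}

Let $\fw_k$ be the ideal generated by the monomials in $z$ of weight at least $k$. Then $F^*\fw_k=(a^k)$. If $g(y)$ is a polynomial of weighted degree at most $k$, then $s^kg$ is the pull-back under $\Phi$ of a polynomial in $z$, which we denote in the same way. The weighted degree of $P$ is $d=r^2+r$. Put $d'=d+r^2$, and define ideals of $\Oo$ by
\begin{align*}
\fp&=(s^dP)+J^r\fw_{r+1},\\
\fq_0&=(s^dP,\ s^{d+1}b_0,\ s^{d+1}y_1^r)+\fw_{d+2},\\
\fq_1&=\bigl(s^{d'}(P-sb_0),\ s^{d'+1}(y_1^r-s)\bigr)+\bigl(s^{d'}Pg,\ s^{d'+1}y_1^rg\ :\ g\in\mathcal S\bigr)+\fw_{d'+11}.
\end{align*}
We substitute $s=ua$ and $P=ab$. Using $F^*J=a^r(y_1,y_2^r)$ and \eqref{errors}, we find
\[
F^*\fp=F^*\fq_0=a^{d+1}J,\qquad F^*\fq_1=a^{d'+1}J\fn.
\]
For the last equality, divide by $a^{d'+1}$. The generators involving $\mathcal S$ give $J\fn_0$, and $\fw_{d'+11}$ gives $a^{10}\in J\fn_0$. Up to units, the first two generators give $b-ub_0$ and $y_1^r-ua$, which are congruent to $(1-u)b$ and $(1-u)y_1^r$ modulo $J\fn_0$. We set
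\[
\fa=\fp^2\,\fq_0\,\fq_1\,\fw_{8r},\qquad\text{so that}\qquad F^\sharp\fa=J^4\fn.
\]

\emph{Step 3: condition {\rm(b)}.} Put $\|z\|_w=\sum|z_j|^{1/w_j}$, so that $|\fw_k|\gtrsim\|z\|_w^{k+8r}$. We have
\[
s^dP=z_1^{r+1}+z_1^rz_2z_n^{r-1}+z_2^{r^2+1}z_n^{r-1}\in J^r.
\]
Therefore $|J|^{2r}\|z\|_w^{e}\lesssim|\fa|\lesssim|J|^{2r}$, where
\[
e=2(r+1)+(d+2)+(d'+11)+8r+5\cdot8r=3r^2+52r+15<4r^2.
\]
In particular the zero set of $\fa$ is $Z$.

On the source, $u-1=z_3$, $y_j=z_{j+1}$ for $j\geq3$, $|y_2|\lesssim\|z\|_w$, and $|b_0|\lesssim\|z\|_w^r$. Thus $|\fn|\lesssim\|z\|_w^{8r}$. Since $\fn$ is $\fm$-primary, for $c=r/2$ and some $A$ we get
\[
|J|^{2r}\|z\|^A\ \lesssim\ |F^\sharp\fa|^c\ \lesssim\ |J|^{2r}\|z\|_w^{4r^2}.
\]
Together with the bounds on $|\fa|$, this proves (b).

\emph{Step 4: condition {\rm(a)}.} Let $\tilde F:\Bl_{F^\sharp\fa}\to\Bl_\fa$ be the induced map. Let $\zeta$ be a point over $0$, and let $Q$ be the germ at $\zeta$ of the fiber of $\tilde F$ through $\zeta$. By semicontinuity of the fiber dimension, it suffices to prove that $Q$ is a point. The map $\tilde F$ is injective on the fiber over $0$, so it is enough to show that $y$ and $u$ are constant on $Q$.

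The ideals $\fw_{8r}$ and $\fq_0$ are invertible on $\Bl_\fa$. An element of either ideal generates it at $\tilde F(\zeta)$ as soon as its pull-back generates at $\zeta$. So $z_n^{8r}$ generates $\fw_{8r}$, and each $z_j/z_n^{w_j}$ is holomorphic at $\tilde F(\zeta)$. The pull-back of this function is $y_j$. Hence $y=0$ on $Q$.

At $\zeta$, the ideal $J$ is generated by $b$ or by $y_1^r$. In the first case $s^dP$ generates $\fq_0$, so $sb_0/P=ub_0/b$ is constant on $Q$. In the second case $s^{d+1}y_1^r$ generates $\fq_0$. As $s^{d+2}\in\fq_0$, the function $s/y_1^r=ua/y_1^r$ is then constant on $Q$. By \eqref{errors}, the function $b_0/b$, respectively $a/y_1^r$, is congruent to $1$ modulo $\fy$, so it equals $1$ on $Q$. In both cases $u$ is constant on $Q$.

Thus $\fa$ is $256$-admissible, and Theorem~\ref{main} provides the lcK modification.
\end{proof}

\end{document}
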